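# Thompson Sampling in Arbitrary Finite Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Thompson sampling (TS) for games draws a game from the posterior and plays a Nash equilibrium of it. Abe, Ariu and Wang proved that its cumulative equilibrium gap is $O(\sqrt T)$ in each two-player zero-sum game with a unique equilibrium. We determine what happens without these restrictions.

In zero-sum games, plain TS always learns equilibrium play, even when the two players sample privately. Its worst-case cumulative gap is $T^{3/4}$ up to logarithmic factors, and one fixed $2\times2$ game attains this rate.

In general-sum games with any number of players, TS with a uniformly chosen equilibrium learns in every game. In almost every game it has cumulative gap $O(\sqrt T)$ and recovers the entire set of Nash equilibria. In the worst case, however, its cumulative gap is at least $T/\mathrm{polylog}\,T$ under every equilibrium selection rule.

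## 1. Setting and results

### 1.1 The algorithm

There are $K$ players with finite action sets $S_k$, where $|S_k|\ge2$. Let $S=\prod_kS_k$. A game is a vector $u=(u_k(a))\in\mathbb R^{[K]\times S}$, and $\mathrm{NE}(u)$ is its set of Nash equilibria. For a mixed profile $x$, write $x(a)=\prod_kx_k(a_k)$ and

$$\mathrm{Gap}_u(x)=\sum_k\Big(\max_{i\in S_k}u_k(i,x_{-k})-u_k(x)\Big).$$

Playing $a$ reveals each $u_k(a)$ with independent $\mathcal N(0,\sigma^2)$ noise. Every profile is first played once, and we do not count these $|S|$ rounds. Let $N_t(a)$ and $\hat u_{t,k}(a)$ be the counts and empirical means before round $t$. In round $t$, TS draws

$$U_{t,k}(a)=\hat u_{t,k}(a)+s_t(a)\,G_{t,k}(a),\qquad s_t(a)=\sigma\sqrt{\kappa/N_t(a)},$$

where the $G$'s are independent standard normals. It selects $x_t\in\mathrm{NE}(U_t)$ and plays $a_t\sim x_t$. **Plain TS** has $\kappa=1$, which is exact posterior sampling under a flat prior. We study

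$$R_T=\sum_{t=1}^T\mathrm{Gap}_u(x_t).$$

In the **zero-sum model**, there is a single unknown matrix $A\in\mathbb R^{m\times n}$, which the row player maximizes. A single matrix is estimated and sampled, and

$$\mathrm{Gap}_A(x,y)=\max_i(Ay)_i-\min_j(x^\top A)_j.$$

The sampled matrix almost surely has a unique equilibrium. Under *shared* sampling, both players use the same sample. Under *private* sampling, they see the same data, but each draws an independent sample and plays their own equilibrium strategy in it.

### 1.2 Previous results

The best previous guarantee for plain TS is due to Abe, Ariu and Wang [1]. For each zero-sum game with a unique equilibrium, under shared sampling, they prove $\mathbb ER_T=O(\sqrt T)$, and $O(\log T)$ if the equilibrium is pure. Their constants depend on the game, and they leave multiple equilibria open.

Xiang et al. [12] allow multiple equilibria and obtain $\tilde O(T^{3/4})$ in probability, but add regularization and continued forced exploration. Against an arbitrary opponent, TS can have linear regret [9].

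Other algorithms attain $\tilde O(\sqrt T)$ uniformly over games with bounded payoffs. Optimism does so in general-sum games [8]. For zero-sum games, Hait et al. [5] and Zhang [13] obtain the corresponding last-iterate rate, the latter with optimal dependence on the number of actions. In ordinary bandits, TS matches optimism in the worst case up to logarithmic factors [2].

To my knowledge, it was not known whether plain TS learns every game, or whether it matches the worst-case rate of these other algorithms. We answer the first question positively and the second negatively.

### 1.3 New results

**Theorem 1 (every zero-sum game).** Let $d=\max(m,n)$ and $1\le\kappa\le d$. Under shared or private sampling, every $A\in[-1,1]^{m\times n}$ and every $T\ge1$ satisfy

$$\mathbb ER_T\le C_\sigma\,d^6\,\big(15\log(eT)\big)^{2+d/\kappa}\;T^{3/4},$$

where $C_\sigma$ depends only on $\sigma$.

Thus plain TS achieves $T^{3/4}\,\mathrm{polylog}\,T$ uniformly over games of a given size. With $\kappa=d$, the bound is $O(d^6T^{3/4}\log^3(eT))$.

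**Theorem 2 (the exponent $3/4$ is exact).** Fix $\sigma>0$ and $\kappa\ge1$, and let

$$A=\begin{pmatrix}0&0\\1&-1\end{pmatrix}.$$

There is a constant $C$ such that, under shared or private sampling, $\mathbb ER_T\ge T^{3/4}/(\log T)^C$ for all large $T$.

For fixed $T$, $\mathbb ER_T$ is continuous in $A$, and games with a unique equilibrium are dense. So the worst-case exponent is $3/4$ even within the class studied in [1].

For general-sum games, give mixed profiles the metric $\|x-x'\|_\infty+\mathbf 1\{\operatorname{supp}x\ne\operatorname{supp}x'\}$. Let $\operatorname{dist}$ be the associated Hausdorff distance between sets.

**Theorem 3 (general-sum games, any number of players).** Run plain TS with $x_t$ chosen uniformly from $\mathrm{NE}(U_t)$, which is almost surely finite.

**(a)** In every game, $\mathbb E\,\mathrm{Gap}_u(x_t)\to0$.

**(b)** For Lebesgue-almost every $u$ and every $\rho>0$, there is $C=C(u,\sigma,\rho)$ such that, for all $T$,

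$$\mathbb E\,\#\{t\le T:\operatorname{dist}(\mathrm{NE}(U_t),\mathrm{NE}(u))>\rho\}\le C\log^C(eT).$$

**(c)** For almost every $u$, $\mathbb ER_T=O(\sqrt T)$. If all equilibria of such a game are pure, $\mathbb ER_T$ is polylogarithmic.

**Theorem 4 (no uniform polynomial rate in general-sum games).** Let $u^h$ be the two-player game with payoff matrices

$$u_1^h=\begin{pmatrix}0&0\\h&0\end{pmatrix},\qquad u^h_2=\begin{pmatrix}0&0\\-1&0\end{pmatrix}.$$

There is $C=C(\sigma)$ with the following property. For all large $T$ and every equilibrium selection rule, possibly randomized and history-dependent, there is $h\in(0,1]$ for which plain TS has $\mathbb ER_T\ge T/(\log T)^C$ on $u^h$.

The resulting picture for plain TS is as follows.

| Model | Almost every game | Worst case |
|---|---|---|
| Zero-sum | $O(\sqrt T)$ [1] | $T^{3/4+o(1)}$ (Theorems 1, 2) |
| General-sum | $O(\sqrt T)$ (Theorem 3) | $T^{1-o(1)}$ (Theorem 4) |

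Both upper bounds face the same obstacle. When a sample makes an action look profitable, the opponents react, so the uncertain payoff may go unobserved. For zero-sum games, we show by a small affine change of the sampled matrix that some exploration always survives. For general-sum games, we use the oddness theorem to show that the equilibrium set cannot change without exploration.

## 2. Preliminaries

We call each unknown payoff a *coordinate*. There are $D=mn$ coordinates in the zero-sum model and $D=K|S|$ otherwise. Assume $T\ge\max(D,4)$, since smaller horizons are trivial. Put $\beta=4\sqrt{\log T}$.

In Sections 4–6, $f\lesssim g$ means $f\le C(\log T)^Cg$, where $C$ depends only on the fixed parameters of the theorem being proved.

**The noise table.** As in [1], draw all observation noise in advance. Let $\sigma\xi_{c,r}$ be the noise in the $r$th observation of coordinate $c$, and set

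$$z_{c,N}=N^{-1/2}\sum_{r\le N}\xi_{c,r},\qquad \zeta_c=\max_{N\le T}|z_{c,N}|.$$

Write $\mathbb E_\xi$ for expectation given the table $\xi$. Given the table and the past, the current $G$'s are still independent standard normals. Let $p_t(a)$ be the corresponding conditional probability that $a_t=a$.

A profile is played at most once at each value of its count. Hence every $g\ge0$, possibly depending on $\xi$, satisfies

$$\mathbb E_\xi\sum_{t\le T}p_t(a)\,g(N_t(a))\le\sum_{N\le T}g(N).\tag{1}$$

Call the table *typical* if every $\zeta_c\le\beta$. Call a sample *tame* if every $|G|\le\beta$. By union bounds, these properties fail with probability at most $T^{-6}$ and $T^{-7}$, respectively.

**Lemma 5.** We have $\mathbb Ee^{\zeta_c^2/4}\le15\log(eT)$ and $\mathbb E\big[e^{\zeta_c^2/2}\mathbf 1\{\zeta_c\le\beta\}\big]=O(\beta^6)$.

*Proof.* For $\lambda>1$, apply Doob's exponential maximal inequality on each block $\lambda^j\le N<\lambda^{j+1}$. This gives

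$$\mathbb P(\zeta_c>w)\le2\Big(1+\frac{\log T}{\log\lambda}\Big)e^{-w^2/(2\lambda)}.$$

Integrating with $\lambda=3/2$ gives the first bound. With $\lambda=1+\beta^{-2}$, the tail is $O(\beta^4e^{-w^2/2})$ for $w\le\beta$. Integrating against $we^{w^2/2}$ on $[0,\beta]$ gives the second. ∎

For the lower bounds, call the table *calm* if, for all $c$ and all $N\ge1$,

$$\sigma|z_{c,N}|/\sqrt N\le1/10,\qquad |z_{c,N}|\le2\sqrt{\log\log(N+2)}.$$

**Lemma 6.** The table is calm with positive probability. On a calm table, in any round $t\le T$, let $e$ be the difference between a sampled coordinate and its true value, and let $s$ be its sampling standard deviation. Given the table and the past, $\mathbb E|e|\lesssim s$, and $\mathbb P(e/s\in I)\gtrsim|I|$ for every interval $I\subseteq[-2,2]$.

*Proof.* By the law of the iterated logarithm, for some $N_0$ the constraints hold for all $N\ge N_0$ with positive probability. Given the partial sums from $N_0$ onward, the earlier partial sums have an everywhere positive density. This proves the first claim.

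On a calm table, $e/s$ is normal with variance one and mean at most $2\sqrt{\log\log(T+2)}$ in absolute value. Its density on $[-2,2]$ is therefore at least a constant times $\log^{-4}(T+2)$. Both remaining claims follow. ∎

## 3. Proof of Theorem 1

In this section, $C$ denotes constants depending only on $\sigma$. Put $\nu=\sigma\sqrt\kappa$. Fix a typical table, a round $t\le T$ and its history, and drop the index $t$. Until the final summation, expectations are over the current sample $B$.

Let $v(B)$ be the value of $B$, let $(x,y)$ be its equilibrium, and let $B_i$ be its $i$th row. Define the slack of row $i$, and the event that it is nearly tight, by

$$\ell_i=v(B)-B_iy\ge0,\qquad E_{ij}=\Big\{\ell_i\le\frac{s_{ij}y_j}{2\beta}\Big\}.$$

We use three standard facts. The value is Lipschitz. Almost every matrix has a unique equilibrium. At such a matrix, $\partial v/\partial B_{ij}=x_iy_j$.

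**Lemma 7 (nearly tight rows are explored).**

$$\mathbb E[y_j\mathbf 1_{E_{ij}}]\le C\beta^2d\sqrt T\;\mathbb E[x_iy_j]+T^{-7}.$$

*Proof.* Set

$$h=s_{ij}/\beta,\qquad \Lambda=1+3\beta\nu,\qquad \delta=\Big(\beta\Lambda\sum_as_a^{-1}\Big)^{-1}.$$

Since $s_a\le\nu$, we have $\delta\le1/(2n)$. Since $\sum_aN(a)\le2T$, Cauchy–Schwarz gives $\delta^{-1}\le C\beta^2d\sqrt T$.

Let $r=B_i+he_j^\top$, a row vector. For $w\in[0,h]$, define

$$\Psi_w(B)=B-\delta\mathbf 1r+w\,e_ie_j^\top .$$

This map subtracts $\delta r$ from every row and then raises entry $(i,j)$ by $w$.

*Step 1: a deterministic inequality.* Playing $y$ in $\Psi_0(B)$ gives

$$v(\Psi_0(B))\le v(B)-\delta\,ry.$$

Row $i$ of $\Psi_h(B)$ equals $(1-\delta)r$. So the strategy $x'=(1-\delta)x+\delta e_i$ satisfies, entrywise,

$$x'^\top\Psi_h(B)\ge(1-\delta)(x^\top B-\delta r)+\delta(1-\delta)r=(1-\delta)x^\top B.$$

Thus $v(\Psi_h(B))\ge(1-\delta)v(B)$. Subtracting, and using that the value is monotone in each entry, we get

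$$v(\Psi_h(B))-v(\Psi_0(B))\ge\delta\,(hy_j-\ell_i)_+\ge\frac{\delta h}2\,y_j\mathbf 1_{E_{ij}}.\tag{2}$$

*Step 2: a change of measure.* This step is in the spirit of the stability argument for perturbed leaders [7]. The map $\Psi_w$ is affine and invertible, with Jacobian $(1-\delta)^n\ge1/2$.

If $B$ is tame, then $\|r\|_\infty\le\Lambda$. Hence $\Psi_w$ moves the standardized vector $G$ by at most

$$\delta\Lambda\sum_as_a^{-1}+h/s_{ij}=2/\beta$$

in $\ell_1$ norm. Since $\|G\|_\infty\le\beta$, the log-density falls by at most $2+2/\beta^2\le3$. Changing variables, every measurable $g\ge0$ satisfies

$$\mathbb E[g(\Psi_w(B))\mathbf 1_{\rm tame}]\le2e^3\,\mathbb Eg(B).\tag{3}$$

*Step 3.* Let $g(B)=x_iy_j$. The left side of (2) almost surely equals $\int_0^hg(\Psi_w(B))\,dw$. Multiply (2) by $\mathbf 1_{\rm tame}$, take expectations and apply (3). This gives

$$\mathbb E[y_j\mathbf 1_{E_{ij}}\mathbf 1_{\rm tame}]\le4e^3\delta^{-1}\mathbb E[x_iy_j].$$

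Samples that are not tame add at most $T^{-7}$. ∎

Define

$$Z=\max_{\mathcal L}\prod_{c\in\mathcal L}e^{\zeta_c^2/(2\kappa)},$$

where $\mathcal L$ ranges over the rows and columns of the matrix. Define also

$$H_{ij}=\Big\{A_iy>v(B),\ \ s_{ij}y_j=\max_ls_{il}y_l\Big\}.$$

**Lemma 8 (profitable rows are often nearly tight).**

$$\mathbb E[y_j\mathbf 1_{H_{ij}}]\le6\beta\sqrt d\,Z\;\mathbb E[y_j\mathbf 1_{E_{ij}}].$$

*Proof.* We prove the inequality separately on $\{\ell_i=0\}$ and $\{\ell_i>0\}$. On the first event it is immediate, because $E_{ij}$ holds there.

For the second event, condition on all rows other than $i$. Let $v_0$ and $\bar y$ be the value and optimal column strategy of the game with row $i$ deleted. Put $X=B_i\bar y-v_0$. By almost sure uniqueness of equilibria, $\{\ell_i>0\}=\{X<0\}$. On this event, $y=\bar y$, $v(B)=v_0$ and $\ell_i=-X$.

We may therefore assume that $A_i\bar y>v_0$ and that $j$ maximizes $s_{il}\bar y_l$ over $l$. Both conditions are determined by the other rows.

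The variable $X$ is normal with some mean $\mu$ and variance $\tau^2=\sum_ls_{il}^2\bar y_l^2\le d\,s_{ij}^2\bar y_j^2$. By Cauchy–Schwarz,

$$\mu\ge(\hat A_i-A_i)\bar y\ge-\theta\tau,\qquad\text{where }\theta=\sqrt{2\log Z}.$$

Put $\alpha=1/(2\beta\sqrt d)$. The event $-\alpha\tau\le X<0$ implies $E_{ij}$.

Let $\Phi$ be the standard normal distribution function. By log-concavity, $1-\Phi(w-\alpha)/\Phi(w)$ decreases in $w$. Since $-\mu/\tau\le\theta$,

$$\mathbb P(X\ge-\alpha\tau\mid X<0)\ge1-\frac{\Phi(\theta-\alpha)}{\Phi(\theta)}\ge\Phi(\theta)-\Phi(\theta-\alpha)\ge\frac\alpha3e^{-\theta^2/2}=\frac{\alpha}{3Z}.$$

The last inequality uses $w^2\le\theta^2+\alpha^2$ on $[\theta-\alpha,\theta]$, and $\alpha\le1/2$. Multiply by $\bar y_j\,\mathbb P(X<0)$ and average over the other rows. ∎

**Completing the proof.** Under shared sampling, $p(i,j)=\mathbb E[x_iy_j]$. Under private sampling, $p(i,j)=\mathbb Ex_i\,\mathbb Ey_j$. In both cases,

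$$p(i,j)\ge\mathbb E[x_iy_j]\,\mathbb Ey_j.$$

Let $b_{ij}=\mathbb E[y_j\mathbf 1_{H_{ij}}]$. Multiplying the bound from Lemmas 7 and 8 by the trivial bound $b_{ij}\le\mathbb Ey_j$ gives

$$b_{ij}^2\le C\beta^3d^{3/2}\sqrt T\,Z\,\big(p(i,j)+T^{-7}\big).\tag{4}$$

The gap is a function of $y$ minus a function of $x$. Its conditional expectation is therefore the same under both sampling schemes, and we compute it with a shared sample:

$$\mathrm{Gap}_A(x,y)=\Big(\max_iA_iy-v(B)\Big)+\Big(v(B)-\min_j(x^\top A)_j\Big).$$

For a tame sample,

$$A_iy-v(B)\le(A_i-B_i)y\le2\beta d\max_ls_{il}y_l.$$

So the first bracket is at most $2\beta d\sum_{i,j}s_{ij}y_j\mathbf 1_{H_{ij}}$. The same argument applied to $-B^\top$ handles the second bracket. By (4),

$$\mathbb E\,\mathrm{Gap}_A(x,y)\le2T^{-7}+C\beta^{5/2}d^{7/4}T^{1/4}\sqrt Z\,\sum_as_a\sqrt{p(a)+T^{-7}}.$$

Now sum over rounds. Cauchy–Schwarz and (1) give, for each $a$,

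$$\mathbb E_\xi\sum_{t\le T}s_t(a)\sqrt{p_t(a)+T^{-7}}\le\nu\sqrt{2T\log(eT)}.$$

Finally, independence across coordinates, Jensen's inequality and Lemma 5 give

$$\mathbb E\sqrt Z\le2d\,(15\log(eT))^{d/\kappa}.$$

Atypical tables contribute at most $2T^{-5}$. There are at most $d^2$ entries, and $\nu\le\sigma\sqrt d$. Collecting factors,

$$\mathbb ER_T\le Cd^{21/4}\log^{7/4}(eT)\,(15\log(eT))^{d/\kappa}\,T^{3/4}.\qquad∎$$

## 4. Proof of Theorem 2

The second row determines the column player's mixture, but TS plays that row only about $\sqrt T$ times. The mixture therefore has error about $T^{-1/4}$. We now make this precise.

Fix a calm table and put $\nu=\sigma\sqrt\kappa$. Suppose the sample satisfies $\|B-A\|_\infty\le1/5$.

If $B_{11}>B_{12}$, the equilibrium is the pure profile $(1,2)$. If $B_{11}<B_{12}$, put $\Delta=B_{12}-B_{11}+B_{21}-B_{22}\in[1.6,2.8]$. The equilibrium is then

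$$x_2=\frac{B_{12}-B_{11}}\Delta,\qquad y_1=\frac{B_{12}-B_{22}}\Delta,\qquad y_2=\frac{B_{21}-B_{11}}\Delta,\tag{5}$$

and it satisfies $x_1\ge1/2$ and $y_1,y_2\ge1/5$.

Let $\eta=\min\{1,1/(10\nu)\}$. Let $F$ be the event that $(B_{12}-A_{12})/s_{12}\in[\eta,2\eta]$ and $(B_a-A_a)/s_a\in[-2\eta,-\eta]$ for the other three entries. By Lemma 6, its conditional probability is at least a deterministic $q\gtrsim1$ in every round.

On $F$, formula (5) applies and gives $x_2\ge\eta s_{11}/3\gtrsim T^{-1/2}$. It also gives

$$\mathrm{Gap}_A(x,y)\ge(y_1-y_2)_+\ge\frac\eta3(s_{21}-2s_{11})_+.\tag{6}$$

Under either sampling scheme, it follows that $p_t(1,j)\gtrsim1$ and $p_t(2,j)\gtrsim T^{-1/2}$ for $j=1,2$. By (1),

$$\mathbb E_\xi\sum_t\big(s_t(1,1)+s_t(1,2)\big)\lesssim\sqrt T,\qquad \mathbb E_\xi\sum_t\sum_ae^{-N_t(a)/(200\nu^2)}\lesssim\sqrt T.\tag{7}$$

Empirical errors are at most $1/10$ on a calm table. Hence $|B_a-A_a|>1/5$ has conditional probability at most $e^{-N_t(a)/(200\nu^2)}$. If no entry has such an error, then $x_2\le|B_{12}-B_{11}|$. Lemma 6 therefore gives

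$$p_t(2,1)\le\mathbb Ex_2\lesssim s_t(1,1)+s_t(1,2)+\sum_ae^{-N_t(a)/(200\nu^2)}.$$

Summing and using (7), we get $\mathbb E_\xi N_T(2,1)\lesssim\sqrt T$. By Jensen's inequality,

$$\mathbb E_\xi\sum_ts_t(2,1)\ge\frac{\nu T}{\sqrt{\mathbb E_\xi N_T(2,1)}}\gtrsim T^{3/4}.$$

As in Section 3, the conditional expected gap does not depend on the sampling scheme. So (6) and (7) give, for large $T$,

$$\mathbb E_\xi R_T\ge\frac{q\eta}3\,\mathbb E_\xi\sum_t\big(s_t(2,1)-2s_t(1,1)\big)\gtrsim T^{3/4}.$$

The probability of a calm table is positive and independent of $T$. ∎

## 5. Proof of Theorem 3

All norms in this section are sup norms. A mixed profile $x$ *charges* $a$ if $x(a)>0$. We use two groups of classical facts.

**Regular games** (Wilson [11], Harsanyi [6]; see [10, Chapter 2]). There is an open semialgebraic set $\mathcal R$ of games, called regular, whose complement is null and which has these properties.

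- Each regular game has a finite, odd number of equilibria.
- In each of these equilibria, every unused action is strictly worse than the used actions.
- Near a regular game, the equilibria are given by finitely many continuous functions of the payoffs, each with constant support.

**Semialgebraic geometry** [4]. Sets defined by first-order formulas over the reals are semialgebraic, and their boundaries are null. A semialgebraic function of one variable grows at most polynomially at infinity. The finite fibers of a semialgebraic family have bounded size. In particular, regular games of a given size have at most $M$ equilibria, for some $M$.

### 5.1 Proof of (a)

Almost surely, all empirical means stay bounded. Suppose $a$ is played only finitely often. Then $s_t(a)$ is bounded below. So, with conditional probability bounded below, $U_{t,k}(a)$ is the largest sampled payoff of every player $k$. In that case $a$ is a pure equilibrium, and it is selected with probability at least $1/M$.

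By the conditional Borel–Cantelli lemma, the event that $a$ is played finitely often is therefore null. All counts diverge, so $U_t\to u$ in probability. The gap is bounded and is at most $2K\|U_t-u\|$, which proves (a). ∎

### 5.2 The equilibrium set cannot change without exploration

Fix $L\subseteq S$ and put $H=S\setminus L$. Write a game as $(U_L,U_H)$, grouping all players' payoffs by profile. Later, $L$ will be the set of lightly observed profiles.

**Lemma 9 (rigidity).** For almost every $w\in\mathbb R^{[K]\times H}$, the following holds for every connected open $\Omega\subseteq\mathbb R^{[K]\times L}$. Suppose no regular game $(V,w)$ with $V\in\Omega$ has an equilibrium charging a profile in $L$. Then all these regular games have the same equilibrium set.

*Proof. Step 1: varying one payoff.* Fix a player $k$ and a profile $a=(i,b)\in L$, where $i$ is the action of player $k$. Write a game as $(h,W)$, with $h=U_k(a)$.

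Let $\Gamma$ be the game obtained by deleting action $i$ of player $k$. It depends only on $W$. An equilibrium $x$ of $\Gamma$ with $x_{-k}(b)>0$ is an equilibrium of $(h,W)$ exactly when $h\le h(x)$, where

$$h(x)=\frac{U_k(x)-\sum_{b'\ne b}x_{-k}(b')\,U_k(i,b')}{x_{-k}(b)}.$$

Call the line $\{(h,W):h\in\mathbb R\}$ *good* if:

1. almost all its points are regular;
2. $\Gamma$ has finitely many equilibria;
3. the thresholds $h(x)$ are distinct.

We claim that the line is good for almost every $W$. The first two conditions follow from the facts above and Fubini's theorem.

For the third, fix $\Gamma$ with finitely many equilibria. Distinct equilibria have distinct $x_{-k}$, since otherwise the segment between them would consist of equilibria. The threshold $h(x)$ is an affine function of the payoffs $(U_k(i,b'))_{b'\ne b}$, which do not occur in $\Gamma$. Its gradient determines $x_{-k}$. The thresholds are thus distinct affine functions, so they take distinct values almost everywhere. This proves the claim.

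Now take an open interval on a good line, in which no regular game has an equilibrium charging $a$. At its regular points, equilibria are of two kinds.

- Those with $x_{-k}(b)=0$. This set does not depend on $h$.
- Those with $x_{-k}(b)>0$. They have $x_k(i)=0$, so they are exactly the equilibria of $\Gamma$ with $x_{-k}(b)>0$ and $h\le h(x)$.

If a threshold lay in the interval, regular games just below and just above it would have equilibrium counts differing by exactly one. Both counts are odd, so this is impossible. Hence all regular games in the interval have the same equilibrium set.

*Step 2: varying all payoffs on $L$.* Call $V$ *nice* if $(V,w)$ is regular and all coordinate lines through it in the $L$-directions are good. By Fubini's theorem, for almost every $w$, almost every $V$ is nice. Fix such a $w$.

Let $Q\subseteq\Omega$ be a bounded open box. Draw $V,V'$ independently and uniformly from $Q$, and change $V$ into $V'$ one coordinate at a time. Each intermediate point is uniform on $Q$, hence almost surely nice. Step 1 gives $\mathrm{NE}(V,w)=\mathrm{NE}(V',w)$ almost surely.

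So the equilibrium set is almost everywhere constant on each box. By connectedness, it is almost everywhere constant on $\Omega$. By continuity at regular games, it takes that value at every regular point. ∎

### 5.3 A quantitative version

Let $\mathcal B\subseteq\mathcal R$ be a semialgebraic set such that membership of a regular game in $\mathcal B$ depends only on its equilibrium set.

**Lemma 10.** For almost every $u\notin\mathcal B$, there is $\gamma\ge1$ such that the following property holds for every $L\subseteq S$, every $r\in(0,1/2]$, and $\eta=r^\gamma$.

> $P(r,\eta)$: Suppose $U\in\mathcal B$, $\|U_L-u_L\|\le1/r$ and $\|U_H-u_H\|\le\eta$. Then there are $a\in L$ and a point $V$ within distance $r$ of the segment $[u_L,U_L]$ such that every game within distance $\eta$ of $(V,u_H)$ has an equilibrium $x$ with $x(a)\ge\eta$.

*Proof.* There are finitely many sets $L$, so fix one. For each open box $Q\subseteq\mathbb R^{[K]\times L}$ with rational corners, the set

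$$\Pi_Q=\{w:(V,w)\in\mathcal B\text{ for some }V\in Q\}$$

is semialgebraic. After discarding a null set, we may assume that $u$ is regular, that Lemma 9 holds at $w=u_H$, and that $u_H$ lies on the boundary of no $\Pi_Q$.

We first show that, for each $r$, property $P(r,\eta)$ holds for some $\eta>0$. Suppose not, and let $U^n$ be a counterexample for $\eta=1/n$. Along a subsequence, $U^n\to(V^0,u_H)$. Let $\Omega$ be the open $r/2$-neighborhood of the segment $[u_L,V^0]$. Choose a rational box $Q$ with $V^0\in Q\subseteq\Omega$.

The point $u_H$ lies in the closure of $\Pi_Q$ but not on its boundary, so $u_H\in\Pi_Q$. Thus $\Omega\times\{u_H\}$ contains a game in $\mathcal B$. It also contains the regular game $u\notin\mathcal B$. These two games have different equilibrium sets.

By Lemma 9, some regular game $(V,u_H)$ with $V\in\Omega$ has an equilibrium charging some $a\in L$. This equilibrium persists continuously under perturbation. So for large $n$, every game within $1/n$ of $(V,u_H)$ has an equilibrium with $x(a)\ge1/n$. Also, $V$ is within $r$ of $[u_L,U_L^n]$ for large $n$. This contradicts the choice of $U^n$.

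Property $P(r,\eta)$ is a first-order formula. It is preserved when $r$ increases or $\eta$ decreases. Therefore

$$\eta^*(r)=\sup\{\eta\in(0,1]:P(r,\eta)\}$$

is positive, nondecreasing and semialgebraic. The function $1/\eta^*(r)$ grows at most polynomially in $1/r$. So for large enough $\gamma$, we have $\eta^*(r)>r^\gamma$ on all of $(0,1/2]$. ∎

### 5.4 Proof of (b)

For each finite set $F$ of rational mixed profiles and each rational $\rho'>0$, consider

$$\mathcal B=\{U\in\mathcal R:\operatorname{dist}(\mathrm{NE}(U),F)>\rho'\}.$$

These sets form a countable family. So almost every $u$ is regular and satisfies Lemma 10 for every member of the family that does not contain it. Fix such a $u$.

Given $\rho$, choose a rational $\rho'\le\rho/2$ and a set $F$ with $\operatorname{dist}(\mathrm{NE}(u),F)\le\rho'$. This is possible because rational points are dense in every face of a simplex. Then $u\notin\mathcal B$, and every regular $U\notin\mathcal B$ has $\operatorname{dist}(\mathrm{NE}(U),\mathrm{NE}(u))\le\rho$. It suffices to prove

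$$\sum_{t\le T}\mathbb P(U_t\in\mathcal B)\lesssim1.$$

**Separating scales.** Take $\gamma$ from Lemma 10, and define

$$\tau_0=\min\Big\{1,\frac1{2\sigma}\Big\},\qquad \tau_{l+1}=\frac{(\tau_l/\beta)^\gamma}{2\beta}\quad(0\le l\le|S|).$$

These numbers decrease, and all of them are $\gtrsim1$.

Fix a typical table, a round and its history. One of the $|S|+1$ intervals $[\tau_{l+1},\tau_l)$ contains none of the numbers $s(a)$. For that $l$, put

$$L=\{a:s(a)\ge\tau_l\},\qquad r=\tau_l/\beta,\qquad\eta=r^\gamma.$$

Then $\eta\gtrsim1$, and every tame sample $U$ satisfies

$$\|U_L-u_L\|\le2\beta\sigma\le1/r,\qquad\|U_H-u_H\|\le2\beta\tau_{l+1}=\eta.\tag{8}$$

Moreover, every $a\in L$ has $N(a)\le n_*$, where $n_*=\sigma^2/\tau_{|S|}^2\lesssim1$.

**Comparing errors with exploration.** Define

$$f(V)=\exp\Big(-\frac12\sum_{k}\sum_{a\in L}\frac{(V_k(a)-\hat u_k(a))^2}{s(a)^2}\Big),\qquad Z=\prod_ce^{\zeta_c^2/2}.$$

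The function $f$ is proportional to the sampling density on $L$. It satisfies $f\le1$ and $f(u_L)\ge1/Z$.

Let $U\in\mathcal B$ be any tame value of the sample. By (8), Lemma 10 supplies $a\in L$ and a point $V$.

On the segment $[u_L,U_L]$, all standardized coordinates are at most $\beta$ in absolute value. By log-concavity, on this segment,

$$f\ge\min\{f(u_L),f(U_L)\}\ge f(U_L)/Z.$$

Every point of the cube of radius $\eta$ about $V$ is within $2r$ of the segment. In standardized coordinates, this distance is at most $2/\beta$. Hence $f\ge e^{-3D}f(U_L)/Z$ on the cube.

The cube has standardized volume at least $(2\eta/\sigma)^{K|L|}\gtrsim1$. So the $L$-part of the sample falls in it with probability $\gtrsim f(U_L)/Z$. Independently, by (8), the $H$-part lies within $\eta$ of $u_H$ with probability at least $1/2$. When both events occur, TS plays $a$ with probability at least $\eta/M$. Consequently,

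$$f(U_L)\lesssim Z\sum_{a\in L}p(a)\qquad\text{for every tame }U\in\mathcal B.$$

The tame region has standardized volume $(2\beta)^D\lesssim1$, and the standardized density at $U$ is at most $f(U_L)$. Integrating over tame $U\in\mathcal B$ gives

$$\mathbb P(U_t\in\mathcal B\mid\xi,\text{past})\lesssim T^{-7}+Z\sum_ap_t(a)\mathbf 1\{N_t(a)\le n_*\}.$$

By (1), the expected sum over rounds is $\lesssim Z$ on every typical table. Lemma 5 and independence give $\mathbb E[Z\mathbf 1_{\rm typical}]\lesssim1$. Atypical tables contribute at most $T^{-5}$. ∎

### 5.5 Proof of (c)

Take $u$ as in (b). It has finitely many equilibria, and unused actions are strictly worse in each. So there are $\rho\in(0,1)$ and $c_0>0$ such that every mixed profile $x$ within distance $\rho$ of $\mathrm{NE}(u)$ has two properties:

- All best responses to $x$ under $u$ lie in the supports of $x$.
- Every profile charged by $x$ has $x(a)\ge c_0$.

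By (b), rounds with $\operatorname{dist}(\mathrm{NE}(U_t),\mathrm{NE}(u))>\rho$ contribute $\lesssim1$ to $\mathbb ER_T$. If all equilibria of $u$ are pure, the other rounds contribute zero.

In general, in each of the other rounds, a true best response $i$ of player $k$ lies in the support of $x_{t,k}$. It therefore satisfies $U_{t,k}(i,x_{t,-k})=U_{t,k}(x_t)$. This gives

$$\mathrm{Gap}_u(x_t)\le\frac2{c_0}\sum_k\sum_ax_t(a)\,|U_{t,k}(a)-u_k(a)|.\tag{9}$$

Fix a coordinate $c=(k,a)$ and write $N=N_t(a)$. Apply $|G|\le\lambda+G^4/\lambda^3$ with $\lambda=(T/N)^{1/6}$. The corresponding summand in (9) is at most

$$\sigma\,x_t(a)\Big(\frac{|z_{c,N}|}{\sqrt N}+\frac{T^{1/6}}{N^{2/3}}\Big)+\frac{\sigma\,G_{t,k}(a)^4}{\sqrt T}.$$

By (1), its expected sum over $t\le T$ is at most $\sigma(2+3+3)\sqrt T$. Summing over coordinates proves (c). ∎

## 6. Proof of Theorem 4

We show that, on $u^0$, TS observes $(2,1)$ only polylogarithmically often with constant probability. It therefore cannot distinguish $u^0$ from $u^h$ for a suitable inverse-polylogarithmic $h$.

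Run TS on $u^0$ and fix a calm table. Write $V$ and $W$ for the sampled payoff matrices of the row and column players.

**Three profiles are observed often.** By iterated strict dominance, the sample has the unique equilibrium

- $(1,1)$ if $V_{11}>V_{21}$, $V_{12}>V_{22}$ and $W_{11}>W_{12}$;
- $(1,2)$ if $V_{11}>V_{21}$, $V_{12}>V_{22}$ and $W_{12}>W_{11}$;
- $(2,2)$ if $W_{12}>W_{11}$, $W_{22}>W_{21}$ and $V_{22}>V_{12}$.

Each case can be forced by prescribing on which side of its true value each sampled coordinate falls. By Lemma 6, each of these three profiles has $p_t(a)\ge q$ for a deterministic $q\gtrsim1$, under any selection rule.

Put $\varepsilon_t=s_t(1,1)+s_t(1,2)+s_t(2,2)$. By (1),

$$\mathbb E_\xi\sum_{t\le T}\varepsilon_t^2\lesssim1.\tag{10}$$

**The fourth profile is observed rarely.** Almost surely, each equilibrium of the sample is pure or fully mixed. Suppose $W_{22}-W_{21}\ge1/2$. Then $(2,1)$ is not an equilibrium. The indifference equations for a fully mixed equilibrium then show that every equilibrium $(x,y)$ satisfies

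$$x_2y_1\le2|W_{11}-W_{12}|\,\min\Big\{1,\frac{|V_{12}-V_{22}|}{|V_{11}-V_{21}|}\Big\}.\tag{11}$$

On a calm table, the event $W_{22}-W_{21}<1/2$ has conditional probability at most $e^{-cN_t(2,1)}+e^{-cN_t(2,2)}$, for some $c=c(\sigma)>0$.

The three differences in (11) are conditionally independent. The variable $X=V_{11}-V_{21}$ has density at most $1/(2s_t(2,1))$. So for $w\ge0$,

$$\mathbb E\min\{1,w/|X|\}=\int_0^1\mathbb P(|X|<w/\lambda)\,d\lambda\le\frac1T+\frac{w\log T}{s_t(2,1)}.$$

By Lemma 6, the other two differences have expected absolute value $\lesssim\varepsilon_t$. Also $e^{-cN_t(2,2)}\lesssim\varepsilon_t^2$. Therefore

$$p_t(2,1)\,s_t(2,1)\lesssim e^{-cN_t(2,1)}+\varepsilon_t^2+1/T.$$

Let $n_1=\lceil c^{-1}\log T\rceil$ and $N'=N_{T+1}(2,1)$. Sum the last bound over rounds with $N_t(2,1)\ge n_1$, and use (10):

$$2\sigma\big(\mathbb E_\xi\sqrt{N'}-\sqrt{n_1}\big)\le\mathbb E_\xi\sum_{N=n_1}^{N'-1}\frac\sigma{\sqrt N}\lesssim1.$$

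By Markov's inequality, there is a deterministic integer $n_2\lesssim1$ such that $N'\le n_2$ with conditional probability at least $3/4$.

The number of plays of $(1,1)$ stochastically dominates a $\mathrm{Bin}(T,q)$ variable. So for large $T$, the event

$$\mathcal E=\{N'\le n_2,\ \text{and }(1,1)\text{ is played at least }qT/2\text{ times}\}$$

has probability at least $c_1=\tfrac12\mathbb P(\text{calm})$ under $u^0$.

**Changing the game.** Replacing $u^0$ by $u^h$ changes only the law of the row player's observations at $(2,1)$. Whether $\mathcal E$ occurs depends on at most the first $n_2$ of these observations. By Pinsker's inequality, its probability changes by at most $h\sqrt{n_2}/(2\sigma)$.

Choose $h=\min\{1,c_1\sigma/\sqrt{n_2}\}$, so that $h\gtrsim1$. Then $\mathcal E$ has probability at least $c_1/2$ under $u^h$.

In $u^h$, the row player gains $hx_1y_1$ by switching to row 2. Hence $\mathbb ER_T$ is at least $h$ times the expected number of plays of $(1,1)$. We conclude that

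$$\mathbb ER_T\ge\frac{h\,c_1\,q\,T}4\gtrsim T.\qquad∎$$

## 7. Limitations and open questions

For plain TS, the bound in Theorem 1 is exponential in the number of actions. Variance inflation, a device from linear bandits [3], makes it polynomial. We do not know whether inflation is necessary for this.

The constants in Theorem 3 are not explicit, and Theorem 4 shows that they cannot be uniform over games. Theorem 3 is a statistical result and makes no claim about the cost of computing equilibria.

It also remains open to determine the exact rate for each individual degenerate game.
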